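# The crossing formula for submartingales of class (Σ) by optional stopping alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=N+A$ be a local submartingale of class $(\Sigma)$ with no positive jumps and $A_\infty=\infty$. Nikeghbali proved that, for every Borel $\varphi\ge0$, the process $X$ exceeds $\varphi(A)$ at some time with probability $1-\exp(-\int_0^\infty dx/\varphi(x))$. The known proofs construct an auxiliary Azéma–Yor martingale by stochastic calculus. We give a short proof of the full theorem without stochastic calculus. Its only martingale input is one application of optional stopping to $N$ itself, on an interval where $N$ is bounded.

## 1. The theorem and its known proofs

We work on a filtered probability space satisfying the usual conditions. A nonnegative process $X=N+A$ is of *class $(\Sigma)$* if:

- $N$ is a càdlàg local martingale with $N_0=0$;
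- $A$ is adapted, continuous and nondecreasing, with $A_0=0$;
- the measure $dA_t$ is carried by $\{t:X_t=0\}$.

Write $\tau_u=\inf\{t:A_t>u\}$. We use the conventions $\inf\emptyset=\infty$, $1/0=\infty$, $1/\infty=0$ and $e^{-\infty}=0$.

**Theorem 1** (Nikeghbali [7, Theorem 3.2]). *Let $X$ be of class $(\Sigma)$, with no positive jumps and with $A_\infty=\infty$ almost surely. Let $\varphi:[0,\infty)\to[0,\infty]$ be Borel. Then, for every $u\in[0,\infty)$,*

$$
\mathbb P\big(\exists\, t\le\tau_u:\ X_t>\varphi(A_t)\big)=1-\exp\Big(-\int_0^u\frac{dx}{\varphi(x)}\Big),\tag{1}
$$

*and*

$$
\mathbb P\big(\exists\, t\ge0:\ X_t>\varphi(A_t)\big)=1-\exp\Big(-\int_0^\infty\frac{dx}{\varphi(x)}\Big).\tag{2}
$$

This is the main theorem of [7], where the Brownian cases are credited to Knight [5] and to Yor. Lehoczky [6] obtained a related formula for diffusions.

### Previous proofs

The proofs I know in this generality rest on the following extension of a result of Azéma and Yor [1]. For locally bounded Borel $f$, with $F(x)=\int_0^xf$,

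$$
f(A_t)X_t-F(A_t)=\int_0^tf(A_s)\,dN_s.\tag{AY}
$$

This is proved for smooth $f$ by stochastic integration by parts. It is then extended to Borel $f$ by a monotone class argument, which requires passing to the limit in stochastic integrals.

- Nikeghbali [7] truncates $\varphi$ and uses (AY), with a specially chosen $f$, to build a nonnegative local martingale. He shows that it tends to zero and applies Doob's maximal identity.
- Cheridito, Nikeghbali and Platen [3, Lemma 2.3 and Corollary 2.4] give the simplest earlier proof I know. They truncate $f=1/\varphi$ and use (AY) to show that $e^{F(A_t)}(1-f(A_t)X_t)$ is a local martingale. They stop it at the first crossing and identify its limit at infinity. They also obtain a conditional form of the theorem.

The recent account of Balsubramani [2, Appendix D] goes through the same family of martingales.

### What is new

The contribution is a proof that dispenses with (AY) and with the auxiliary martingale. It needs no stochastic integral, no monotone class argument for processes, no maximal identity and no martingale convergence theorem. It uses elementary measure theory and the following form of optional stopping.

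> **(OS)** If $M$ is a càdlàg local martingale with $M_0=0$, $S$ is a finite stopping time, and $|M|$ is bounded by a constant on $[0,S]$, then $\mathbb E M_S=0$.

Indeed, $\mathbb E M_{S\wedge R_k\wedge k}=0$ for a localizing sequence $(R_k)$, and bounded convergence applies.

The idea is to look at the value $L$ of $A$ at the first crossing. The equality $\mathbb EX=\mathbb EA$, taken at that crossing or at $\tau_u$, whichever comes first, says that $L$ has hazard rate $1/\varphi$. The exponential is therefore derived, whereas the earlier proofs build it into the choice of martingale.

Hazard-rate identities of this kind are classical for the maximum and terminal value of a martingale: see Azéma and Yor [1], Rogers [9] and Vallois [10]. For processes of class $(\Sigma)$ and class (D), such an identity gives the law of $A_\infty$ in [7, Theorem 4.1], where it is deduced from (AY). Gushchin [4] reproved that result by a time change to a single-jump martingale. I claim no novelty for the identity. The point here is that its simplest, bounded case follows at once from (OS) and already yields Theorem 1 for every Borel boundary. None of these cited results is used below.

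## 2. Proof of Theorem 1

Discard a null set so that the assumptions on paths hold everywhere. Since $A$ is continuous and unbounded, $\tau_u$ is a finite stopping time, $A_{\tau_u}=u$, and $t\le\tau_u$ if and only if $A_t\le u$. Put

$$
C=\{t:X_t>\varphi(A_t)\},\qquad T=\inf C,\qquad L=A_T,
$$

so that $L=\infty$ when $T=\infty$. Let $E_u(\varphi)$ be the event that $C\cap[0,\tau_u]$ is empty.

### Step 1. The paths

If $X_t>0$, then $X_{t-}\ge X_t=X_{t+}>0$, so $X$ is positive near $t$. As $dA$ is carried by the zeros of $X$,

$$
X_t>0\quad\Longrightarrow\quad A\text{ is constant in a neighbourhood of }t.\tag{3}
$$

In particular $X_{\tau_u}=0$, because $A_s>A_{\tau_u}$ for all $s>\tau_u$.

The set $C$ is open: near a point $t\in C$ the boundary $\varphi(A)$ is constant by (3), while $X_{t-}\ge X_t=X_{t+}$. Hence

$$
\{T<t\}=\bigcup_{r\in\mathbb Q\cap[0,t)}\{X_r>\varphi(A_r)\},
$$

and $T$ is a stopping time. Since $C$ is open and $0\notin C$, we also have $T\notin C$. Thus

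$$
X_t\le\varphi(A_t)\quad\text{for all finite }t\le T,\tag{4}
$$

and $E_u(\varphi)=\{T\ge\tau_u\}$.

### Step 2. Boundaries with $1/n\le\varphi\le n$

If $T<\infty$, choose $t_k\in C$ with $t_k\downarrow T$. By right-continuity $X_T\ge1/n$, so (3) gives $A_{t_k}=L$ for large $k$. Hence $X_T=\lim X_{t_k}\ge\varphi(L)$, and by (4),

$$
X_T=\varphi(L)>0 .
$$

In particular $T\ne\tau_u$, so $E_u(\varphi)=\{T>\tau_u\}=\{L>u\}$. Write $G(u)=\mathbb P(L>u)$.

On $[0,T\wedge\tau_u]$ we have $0\le X\le n$ by (4), and $0\le A\le u$. So $N=X-A$ is bounded there. At the right endpoint,

$$
X_{T\wedge\tau_u}=\varphi(L)\mathbf 1_{\{L\le u\}},\qquad A_{T\wedge\tau_u}=L\wedge u .
$$

By (OS) these two variables have the same mean:

$$
\mathbb E\big[\varphi(L);\,L\le u\big]=\mathbb E[L\wedge u]=\int_0^uG(x)\,dx\qquad(u\ge0).\tag{5}
$$

The measures $\varphi(x)\,\mathbb P(L\in dx)$ and $G(x)\,dx$ on $[0,\infty)$ thus have the same finite distribution function, so they are equal. Dividing by $\varphi$ and integrating over $[0,u]$ gives

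$$
G(u)=1-\int_0^u\frac{G(x)}{\varphi(x)}\,dx .
$$

Therefore $G(u)\exp(\int_0^udx/\varphi(x))$ is locally Lipschitz, has derivative zero almost everywhere, and equals $1$ at $u=0$. That is,

$$
\mathbb P\big(E_u(\varphi)\big)=\exp\Big(-\int_0^u\frac{dx}{\varphi(x)}\Big).\tag{6}
$$

### Step 3. Arbitrary boundaries

Apply (6) to $\varphi_n=(\varphi+1/n)\wedge n$ and let $n\to\infty$.

Each path of $X$ is bounded on the compact interval $[0,\tau_u]$. Once $n$ exceeds this bound, the path belongs to $E_u(\varphi_n)$ exactly when $\sup_{t\le\tau_u}(X_t-\varphi(A_t))\le1/n$. So $\mathbf 1_{E_u(\varphi_n)}\to\mathbf 1_{E_u(\varphi)}$ pointwise, and the probabilities converge.

On the right-hand side, $1/\varphi_n$ differs by at most $1/n$ from $1/(\varphi+1/n)$, which increases to $1/\varphi$. So $\int_0^udx/\varphi_n\to\int_0^udx/\varphi$ in $[0,\infty]$.

Thus (6) holds for every $\varphi$, which is (1). Since $\tau_u\uparrow\infty$ as $u\uparrow\infty$, formula (2) follows. $\qquad\blacksquare$

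## 3. Two complements

The proof of Theorem 1 is complete. This section shows that the same argument also gives the conditional formula of [3] and the Skorokhod embedding that is a main application in [7]. Both results are known.

### The conditional formula

Starting at a stopping time changes only the initial condition of the equation for $G$.

**Proposition 2** (cf. [3, Corollary 2.4]). *Keep the assumptions of Theorem 1, but allow $X_0=N_0\ge0$. Let $S$ be a finite stopping time and let $U\in[0,\infty]$ be $\mathcal F_S$-measurable. Then, with $0/0=0$,*

$$
\begin{aligned}
&\mathbb P\big(X_t\le\varphi(A_t)\text{ for all }t\ge S\text{ with }A_t\le A_S+U\ \big|\ \mathcal F_S\big)\\
&\qquad=\Big(1-\frac{X_S}{\varphi(A_S)}\Big)^{+}\exp\Big(-\int_{A_S}^{A_S+U}\frac{dx}{\varphi(x)}\Big).
\end{aligned}
$$

*Proof.* First suppose $1/n\le\varphi\le n$ and $U<\infty$. Both sides vanish outside $B=\{X_S\le\varphi(A_S)\}$. Redefine

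$$
T=\inf\big(C\cap[S,\infty)\big),\qquad L=A_T-A_S,
$$

and put $\sigma_u=\inf\{t\ge S:A_t>A_S+u\}$.

On $B$ we have $S\notin C$, so the pathwise arguments of Steps 1 and 2 apply on $[S,\infty)$. They show that $X\le n$ on $[S,T\wedge\sigma_u]$, that $X_{\sigma_u}=0$, and that $X_T=\varphi(A_S+L)$ if $T<\infty$. They also show that, on $B$, the event in the statement is $\{L>U\}$.

For each $H\in\mathcal F_S$ with $H\subset B$, apply (OS) to the local martingale $\mathbf 1_H(N_t-N_{t\wedge S})$ at time $T\wedge\sigma_u$. This gives

$$
\mathbb E\big[\varphi(A_S+L)\mathbf 1_{\{L\le u\}}\mid\mathcal F_S\big]=X_S+\mathbb E[L\wedge u\mid\mathcal F_S]\quad\text{on }B.
$$

Let $\nu$ be a regular conditional law of $L$ given $\mathcal F_S$, and put $G(x)=\nu((x,\infty])$. Using the last identity for all rational $u\ge0$, we obtain, almost surely on $B$,

$$
\varphi(A_S+x)\,\nu(dx)=X_S\,\delta_0(dx)+G(x)\,dx .
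$$

Hence

$$
G(u)=1-\frac{X_S}{\varphi(A_S)}-\int_0^u\frac{G(x)}{\varphi(A_S+x)}\,dx\qquad\text{for all }u\ge0.
$$

Solving as in Step 2 and setting $u=U$ proves the formula in this case.

Step 3, with conditional bounded convergence, removes the bounds on $\varphi$; note that $X_S/\varphi_n(A_S)\to X_S/\varphi(A_S)$. For general $U$, apply the result to $U\wedge k$ and let $k\to\infty$. $\blacksquare$

If $\varphi>0$ everywhere, the same formula holds with $X_t<\varphi(A_t)$ in place of $X_t\le\varphi(A_t)$. Indeed, that event lies between the events for $(1-\varepsilon)\varphi$ and for $\varphi$, and we may let $\varepsilon\downarrow0$.

### Skorokhod embedding

The following is the embedding of Obłój and Yor [8] and [7, Theorem 5.1], written with quantiles. We stop at a strict crossing, which avoids stopping at time $0$ when $\varphi(0)=0$.

Let $\vartheta$ be a probability measure on $(0,\infty)$. For $y\ge0$ put

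$$
q(y)=\inf\{x\ge0:\vartheta((x,\infty))<e^{-y}\},\qquad Q(y)=\int_0^yq(z)\,dz .
$$

The function $q$ is finite, nondecreasing and positive on $(0,\infty)$, and it maps the standard exponential law to $\vartheta$. In particular $Q$ is a homeomorphism of $[0,\infty)$.

**Corollary 3.** *Let $X$ be as in Theorem 1 and let $\varphi=q\circ Q^{-1}$. Then $T=\inf\{t:X_t>\varphi(A_t)\}$ is almost surely finite, and $X_T$ has law $\vartheta$.*

*Proof.* The substitution $x=Q(y)$ gives $\int_0^udx/\varphi(x)=Q^{-1}(u)$. So (6) reads $\mathbb P(T\ge\tau_u)=e^{-Q^{-1}(u)}$.

With $L=A_T$ we have $\{L>u\}=\bigcup_{v>u}\{T\ge\tau_v\}$, and hence $\mathbb P(L>u)=e^{-Q^{-1}(u)}$. Thus $Q^{-1}(L)$ is standard exponential, and $T<\infty$ almost surely.

For $t_k\in C$ decreasing to $T$, monotonicity of $\varphi$ gives $X_{t_k}>\varphi(A_{t_k})\ge\varphi(L)$. Together with (4), this shows that $X_T=\varphi(L)=q(Q^{-1}(L))$, which has law $\vartheta$. $\blacksquare$
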